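\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[PBW degenerations for $B_n^{(1)}$ and $D_n^{(1)}$]{PBW degenerations of vacuum modules of affine Lie algebras $B_n^{(1)}$ and $D_n^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B67; Secondary 17B69, 14B05, 52B20}

\begin{abstract}
We show that the theory of PBW degenerations known in types $A$ and $C$ does not extend to the affine Lie algebras $\widehat{\mathfrak{so}}_N$, $N\geq 12$. For all sufficiently large finite-dimensional spaces of coinvariants of the modules $L(k\Lambda_0)$, no lattice polytope parametrizes the essential monomials at all levels, whatever the basis and the monomial order. Moreover, the corresponding degenerate variety cannot both satisfy the Borel--Weil theorem and have rational singularities. The main step is a sharp bound for the PBW degree in the basic module.
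\end{abstract}
\maketitle

\section{Introduction}

The partitions $1^{f_1}2^{f_2}\cdots$ on the sum side of Gordon's identity are defined by the inequalities
\begin{equation}\label{E:gordon}
f_j\geq 0,\qquad f_j+f_{j+1}\leq k .
\end{equation}
They are therefore the lattice points in the $k$-th dilation of one polyhedron. Descriptions of this kind, with one polyhedron for all levels $k$, are known for several families of modules. A.~Meurman and M.~Primc \cite{MP1} found one for the standard $\widehat{\mathfrak{sl}}_2$-modules, and B.~Feigin, R.~Kedem, S.~Loktev, T.~Miwa and E.~Mukhin \cite{FKLMM} constructed monomial bases of their spaces of coinvariants. For the vacuum modules $L(k\Lambda_0)$ of type $C_n^{(1)}$, M.~Primc and T.~\v Siki\'c \cite{PS} derived the inequalities from leading terms of relations. Linear independence was proved by Primc and G.~Trup\v cevi\'c \cite{PT}.

For finite-dimensional Lie algebras of types $A$ and $C$ there is a complete theory. E.~Feigin, G.~Fourier and P.~Littelmann \cite{FFL1}, \cite{FFL2} showed that the associated graded module $V(\lambda)^a$ for the PBW filtration has a monomial basis given by a lattice polytope. E.~Feigin \cite{F2} attached to $V(\lambda)^a$ a degenerate flag variety, which is an orbit closure of a vector group. By \cite{FF} and \cite{FFiL} these varieties have rational singularities and satisfy a Borel--Weil theorem. The passage from polytopes to geometry was formulated in \cite{FFL3} for cyclic modules of arbitrary unipotent groups. For polytopes in type $B$ see \cite{Ma}.

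Much less is known for affine Lie algebras. The PBW filtration on $L(k\Lambda_0)$ was studied in \cite{F1}, and degenerate affine Grassmannians in \cite{FFR}. The defining relations of $L(k\Lambda_0)^a$ are known for $\mathfrak{sp}_{2n}$ \cite{LS}, and for $\mathfrak{sl}_n$ at level one \cite{Ka}. For $E_8$ the expected relations do not suffice \cite{SZ}. For $\widehat{\mathfrak{sl}}_3$, with the order used in \cite{MP2}, the leading terms of the defining relations do not give a basis. Such a failure does not exclude a more complicated polytope, however, and it says nothing about singularities.

In this paper we ask whether the polytopes and the geometry of types $A$ and $C$ exist for the orthogonal affine Lie algebras. We show that they do not.

For a simple Lie algebra $\g$ and $M\geq1$ set
\[
\n=t^{-1}\g[t^{-1}],\qquad \n_{>M}=t^{-M-1}\g[t^{-1}],\qquad \n_M=\n/\n_{>M}.
\]
The space of coinvariants
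\[
L_M(k)=L(k\Lambda_0)/\n_{>M}L(k\Lambda_0)
\]
is a finite-dimensional cyclic $\n_M$-module, and it agrees with $L(k\Lambda_0)$ in weights up to $M$. Its PBW graded module $L^a_M(k)$ is a cyclic $S(\n_M)$-module with generator $\mathbf 1$.

Let $\cF^a_M$ be the normalization of the closure of $\exp(\n_M)[\mathbf 1]$ in $\mathbb P(L^a_M(1))$, and let $\cL$ be the pullback of $\cO(1)$ to $\cF^a_M$. We say that \emph{the Borel--Weil theorem holds for} $\cF^a_M$ if
\begin{equation}\label{E:BW}
H^0(\cF^a_M,\cL^k)^*\cong L^a_M(k)\quad\text{as $S(\n_M)$-modules, for all large $k$.}
\end{equation}
Fix a basis of $\n_M$ and a monomial order on $S(\n_M)$. As in \cite{FFL3}, a monomial is \emph{essential} at level $k$ if its image in $L^a_M(k)$ is not a linear combination of images of smaller monomials. The essential monomials give a basis of $L^a_M(k)$.

\begin{theorem}\label{T:main}
Let $\g=\mathfrak{so}_N$, $N\geq12$, and let $M\geq N-2$.
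\begin{enumerate}
\item If the Borel--Weil theorem holds for $\cF^a_M$, then $\cF^a_M$ does not have rational singularities.
\item For no basis of $\n_M$ and no monomial order is there a lattice polytope $P$ such that, for all $k\geq1$, the exponents of the essential monomials at level $k$ are the lattice points of $kP$.
\end{enumerate}
\end{theorem}

Nothing is assumed in (2) about the facets of $P$. In particular they need not have the form (\ref{E:gordon}). We deduce the theorem from a statement about the basic module.

\begin{theorem}\label{T:degree}
Let $\g=\mathfrak{so}_N$, $N\geq12$. Every vector of weight $w$ in $L(\Lambda_0)$ has PBW degree at most $\sqrt{Nw/2}$. Equality is attained for infinitely many $w$.
\end{theorem}

The two results are connected as follows. Let $\delta_M$ be the top degree of $L^a_M(1)$, and let $h$ be the dual Coxeter number. For any $\g$, the Borel--Weil theorem and rational singularities together force
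\[
2h\,\delta_M>M\dim\g .
\]
We prove this in Section 4 by following an invariant volume form through the degeneration. For $\mathfrak{so}_N$ it says that $\delta_M>\frac{NM}4\cdot\frac{N-1}{N-2}$. The leading terms of the level one relations give $\delta_M\leq N(M+1)/4$.

The use of leading terms of annihilating fields follows \cite{MP1} and \cite{PS}, although we order only the colors. Such quadratic monomial degenerations were used for principal subspaces by H.~Li and A.~Milas \cite{LM}, and in type $D$ by Milas \cite{Mi}. The dual polynomials in Section 7 go back to B.~Feigin and A.~Stoyanovsky \cite{FS}. The minimization there is in the manner of Motzkin and Straus \cite{MS}.

We do not determine which of the two properties in Theorem \ref{T:main}(1) fails. We also do not determine the defining relations of $L(k\Lambda_0)^a$, the problem raised in \cite{F1}.

\section{Standard modules and coinvariants}

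In Sections 2--4, $\g$ is any simple complex Lie algebra. The invariant form is normalized by $\langle\theta,\theta\rangle=2$ for the maximal root $\theta$. Let $O$ be the adjoint orbit of a root vector $x_\theta$. It is smooth, irreducible and stable under $\C^*$, and it spans $\g$. For $e\in O$ we have
\begin{equation}\label{E:orbit}
T_eO=[\g,e],\qquad [e,[e,\g]]=\C e,\qquad \dim O=2h-2
\end{equation}
(see \cite{W} for the last formula).

Write $x(j)=x\otimes t^j$. We say that $x(-j)$ has \emph{degree} $1$ and \emph{weight} $j$. The maximal submodule of the universal vacuum module of level $k$ is generated by the singular vector $x_\theta(-1)^{k+1}\mathbf 1$ \cite[Corollary 10.4]{K}. Hence
\begin{equation}\label{E:presentation}
L_M(k)=U(\n_M)\Big/\sum_{e\in O}U(\n_M)\,e(-1)^{k+1},
\end{equation}
and the same formula with $\n$ in place of $\n_M$ gives $L(k\Lambda_0)$. The PBW filtration is induced from the enveloping algebra. The PBW degree of a vector is the first step of the filtration which contains it.

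Set $x(z)=\sum_{j\geq1}x(-j)z^{j-1}$. By applying the translation operator to $e(-1)^{k+1}\mathbf 1=0$ we get $e(z)^{k+1}\mathbf 1=0$. Let
\[
A(k)=S(\n)\big/\big(\text{coefficients of }e(z)^{k+1},\ e\in O\big),\qquad A_M(k)=A(k)/(\n_{>M}).
\]
Then we have surjections
\begin{equation}\label{E:surjections}
A(k)\to L(k\Lambda_0)^a,\qquad A_M(k)\to L^a_M(k)
\end{equation}
which preserve degree and weight. All $e(z)$ vanish in any quotient of $A_M(k)$ which is a domain. So the generators of $A_M(k)$ are nilpotent, and $L_M(k)$ is finite-dimensional.

For $k\geq1$ the degree one part of $L^a_M(k)$ is $\n_M$. Indeed, $y(j)x(-j)\mathbf 1=jk\langle y,x\rangle\mathbf 1$, and $\n_{>M}L(k\Lambda_0)$ lies in weights greater than $M$.

\section{The invariant volume form}

Fix $M$. Let $U$ be the unipotent group with Lie algebra $\n_M$, and set
\[
D=\dim U=M\dim\g .
\]
For a nonzero $F\in\C[U]$ consider $F(g\exp\tau e(-1))$ as a polynomial in $\tau$ with coefficients in the domain $\C[U\times O]$. We denote its degree by $\ell(F)$. Then
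\begin{equation}\label{E:additive}
\ell(FF')=\ell(F)+\ell(F').
\end{equation}
The graded dual of $U(\n_M)$ is $\C[U]$. By (\ref{E:presentation}),
\[
L_M(k)^*=R_k:=\{F\mid \ell(F)\leq k\}\cup\{0\}.
\]
Set
\[
R=\bigoplus_{k\geq0}R_k s^k\subset\C[U][s].
\]
Then $R_0=\C$ and $R[s^{-1}]=\C[U][s^{\pm1}]$. By (\ref{E:additive}), $R/sR$ is a domain.

\begin{lemma}\label{L:form}
Assume that $R$ is finitely generated and that the elements of $R_1s$ have no common zero on $X=\Proj R$. Then $X$ is normal and $H^0(X,\omega_X(2h))\neq0$.
\end{lemma}

\begin{proof}
The ring $R$ is normal, because $R[s^{-1}]$ is normal and $s$ is prime. The sheaf $\cO_X(1)$ is invertible. Its section $s$ vanishes to order one on the irreducible divisor $\Theta=X\setminus U$, and
\[
\ord_\Theta F=-\ell(F),\qquad F\in\C[U].
\]
Let $\Omega$ be an invariant volume form on $U$. It is enough to show that $\Omega$ has a pole of order at most $2h$ along $\Theta$, since then $\Omega\otimes s^{2h}$ is the required section.

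Let $\bar O=O\cup\mathbb P(O)$ be the smooth variety obtained from the cone $O$ by adding its divisor at infinity. Set $E=U\times\mathbb P(O)\subset U\times\bar O$, and consider
\[
\mu\colon U\times O\to U,\qquad \mu(g,e)=g\exp e(-1).
\]
By the definition of $\ell$ we have $\ord_E\mu^*F=\ord_\Theta F$. So $\mu$ extends to the generic point of $E$ and sends it to the generic point of $\Theta$. It pulls a uniformizer back to a uniformizer, and in characteristic zero it is therefore smooth at this point. Hence $\Omega$ along $\Theta$ and $\mu^*\Omega$ along $E$ have poles of the same order.

Write $u=\exp e(-1)$. The left Maurer--Cartan form pulls back to
\[
\mathrm{Ad}(u^{-1})\big(g^{-1}dg+du\,u^{-1}\big),
\]
and $\det\mathrm{Ad}(u)=1$. By (\ref{E:orbit}) we have $[e,de]=e\,\kappa$ for a scalar $1$-form $\kappa$ on $O$, and $[e,[e,de]]=0$. So $\mu^*\Omega$ is the exterior product of all components of
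\begin{equation}\label{E:MC}
g^{-1}dg+de\otimes t^{-1}+\tfrac12\,\kappa\, e\otimes t^{-2}.
\end{equation}
Under dilations of $O$ the second summand has degree $1$ and the third has degree $2$. The third contributes at most one factor to each term of the product, since $\kappa\wedge\kappa=0$. Hence $\mu^*\Omega$ is a sum of forms $\alpha\wedge\beta$, where $\alpha$ is regular on $U$, and $\beta$ is a regular homogeneous $j$-form on $O$ of degree at most
\[
j+1\leq\dim O+1=2h-1 .
\]
A regular homogeneous form of degree $r$ on $O$ has a pole of order at most $r+1$ along $\mathbb P(O)$. This proves the lemma.
\end{proof}

\section{Degenerations with rational singularities}

The filtration of $R_k$ dual to the PBW filtration is given by the order of vanishing at $1\in U$. Denote it by $F^jR_k$. Taking lowest terms identifies $L^a_M(k)^*$ with a translation invariant space
\[
R^a_k\subset\C[\n_M].
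\]
The sum $R^a=\bigoplus_k R^a_ks^k$ is a subalgebra of $\C[\n_M][s]$.

The subalgebra $R'$ generated by $R_1^as$ is the homogeneous coordinate ring of the closure of $\exp(\n_M)[\mathbf 1]$. Since $R^a_1$ contains the constants and all linear functions, the open set $s\neq0$ in $\cF^a_M$ is the affine space $\n_M$. The largest degree of a polynomial in $R^a_1$ is $\delta_M$.

We use the following form of the definition \cite[Theorem 5.10]{KM}. A normal variety $Z$ has rational singularities if and only if it is Cohen--Macaulay and $\pi_*\omega_{\tilde Z}=\omega_Z$ for a resolution $\pi\colon\tilde Z\to Z$. The choice of resolution does not matter.

\begin{proposition}\label{P:necessary}
If the Borel--Weil theorem holds for $\cF^a_M$ and $\cF^a_M$ has rational singularities, then
\begin{equation}\label{E:necessary}
2h\,\delta_M\geq M\dim\g+1 .
\end{equation}
\end{proposition}

\begin{proof}
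We proceed in three steps.
\smallskip

\noindent{\bf A flat family.}
Restriction to $\n_M$ identifies $H^0(\cF^a_M,\cL^k)$ with a finite-dimensional translation invariant space of polynomials. Such a space is determined by its annihilator in $S(\n_M)$. So (\ref{E:BW}) gives $H^0(\cF^a_M,\cL^k)=R^a_k$ for large $k$. Hence $R^a$ is a finite $R'$-module and $\Proj R^a=\cF^a_M$.

Consider the Rees algebra
\[
\mathcal R=\bigoplus_{k\geq0}\Big(\sum_{j\geq0}\C[\epsilon]\,\epsilon^{-j}F^jR_k\Big)s^k .
\]
Each summand is a graded free $\C[\epsilon]$-module of finite rank. We have $\mathcal R/\epsilon\mathcal R=R^a$ and $\mathcal R[\epsilon^{-1}]=R[\epsilon^{\pm1}]$. By the graded Nakayama lemma, $\mathcal R$ is a finite module over the $\C[\epsilon]$-subalgebra generated by its summand with $k=1$.

So $\Proj\mathcal R\to\mathbb A^1$ is a flat projective family on which $\cO(1)$ is invertible. Its special fiber is $\cF^a_M$, all other fibers are isomorphic to $X=\Proj R$, and the assumptions of Lemma \ref{L:form} hold.
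\smallskip

\noindent{\bf A form on the special fiber.}
The special fiber is Cohen--Macaulay. This is an open condition in a flat projective family, so all fibers are Cohen--Macaulay. The relative dualizing sheaf is then flat and commutes with base change \cite[Theorems 3.5.1 and 3.6.1]{C}. By semicontinuity and Lemma \ref{L:form},
\[
\dim H^0(\cF^a_M,\omega\otimes\cL^{2h})\geq\dim H^0(X,\omega_X(2h))\geq1 .
\]
On $\n_M$, with linear coordinates $y_1,\dots,y_D$, a nonzero section has the form
\[
\eta=f(y)\,dy_1\wedge\dots\wedge dy_D\otimes s^{2h},
\]
where $f$ is a nonzero polynomial.
\smallskip

\noindent{\bf The hyperplane at infinity.}
Choose a resolution $\pi\colon\tilde Z\to\cF^a_M$ which also dominates the compactification $\mathbb P^D$ of $\n_M$. Let $H\subset\tilde Z$ be the strict transform of the hyperplane at infinity.

The bundle $\pi^*\cL$ is generated by $R^a_1s$, so its section $s$ has order $\delta_M$ along $H$. The form $f\,dy_1\wedge\dots\wedge dy_D$ has order $-\deg f-D-1$ along $H$. Since the singularities are rational, $\eta$ is regular on $\tilde Z$. Hence $2h\,\delta_M-\deg f-D-1\geq0$.
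\end{proof}

\begin{proposition}\label{P:polytope}
Assume that for some basis of $\n_M$ and some monomial order there is a lattice polytope $P$ such that, for all $k\geq1$, the essential exponents at level $k$ are the lattice points of $kP$. Then the Borel--Weil theorem holds for $\cF^a_M$, and $\cF^a_M$ has rational singularities.
\end{proposition}

\begin{proof}
This is the argument of \cite{FFL3}. Let $Y_1,\dots,Y_D$ be the basis and $y_1,\dots,y_D$ the dual coordinates. A functional $\phi$ on $L^a_M(k)$ corresponds to the polynomial
\[
\sum_{\mathbf p}\phi(Y^{\mathbf p}\mathbf 1)\,y^{\mathbf p}/\mathbf p!\,.
\]
So $Y^{\mathbf p}$ is essential if and only if $y^{\mathbf p}$ is the smallest monomial of some homogeneous element of $R^a_k$.

Order the monomials of $\C[y,s]$ first by the power of $s$, then by the degree in $y$, and then by the opposite of the given order. This is a term order, and the initial algebra of $R^a$ is
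\[
\C\text{-span}\{y^{\mathbf p}s^k\mid k\geq0,\ \mathbf p\in kP\cap\mathbb Z^D\}.
\]
It is finitely generated and normal. In characteristic zero, a subalgebra of a polynomial ring with a finitely generated normal initial algebra is normal and has rational singularities \cite[Corollary 2.3]{CHV}. So $R^a$ has these properties.

The vertices of $P$ are lattice points, so the initial algebra is finite over its subalgebra generated by the terms with $k=1$. By lifting module generators we see that $R^a$ is finite over $R'$. Thus $R^a$ is the normalization of $R'$, and (\ref{E:BW}) holds. Finally, $\operatorname{Spec}R^a$ without its vertex is a $\C^*$-bundle over $\cF^a_M$, so $\cF^a_M$ has rational singularities.
\end{proof}

\section{Simple Lie algebras of types $B_n$ and $D_n$}

From now on $\g=\mathfrak{so}_N$ with $N\geq7$, so that $h=N-2$. For an index $a\in\{1,\dots,N\}$ set $\bar a=N+1-a$. Two distinct indices $a,\bar a$ are called \emph{conjugate}. For odd $N$ we write $o$ for the middle index. For even $N$ all terms containing $o$ are to be omitted.

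Let $V$ have a basis $e_1,\dots,e_N$ with $(e_a,e_b)=\delta_{b,\bar a}$. The vector $e_a$ has weight $\varepsilon_a$ for the Cartan subalgebra $\mathfrak h$, where $\varepsilon_{\bar a}=-\varepsilon_a$. We identify $\g$ with $\Lambda^2V$. Then $O$ consists of the vectors $u\wedge v$ such that $u,v$ span an isotropic plane.

Set $X_{ab}=e_a\wedge e_b$, and let $p_{ab}=-p_{ba}$ be the dual coordinates. We call the two-element set $\{a,b\}$ a \emph{color}. The colors $\{a,\bar a\}$ give a basis of $\mathfrak h$, and we call them \emph{Cartan colors}. Two colors are \emph{nested} if they are $\{a,d\}$ and $\{b,c\}$ with $a<b<c<d$.

The level one relations form the space
\[
T=\C\text{-span}\{e^2\mid e\in O\}\subset S^2\g ,
\]
which is irreducible with highest weight $2\theta$. We have the classical decomposition
\[
S^2(\Lambda^2V)\cong T\oplus\Lambda^4V\oplus S^2V ,
\]
in which the last two projections are exterior multiplication and contraction. So the annihilator $T^\perp\subset S^2\g^*$ is spanned by the quadrics
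\begin{equation}\label{E:quadrics}
\Pi_{abcd}=p_{ab}p_{cd}-p_{ac}p_{bd}+p_{ad}p_{bc},\qquad
S_{ab}=\sum_{c=1}^Np_{ac}\,p_{b\bar c},
\end{equation}
where the indices of $\Pi_{abcd}$ are distinct.

\section{Leading terms of relations}

Set $\psi(a)=|a-\bar a|$. To a color $\{a,b\}$ we attach the vector
\[
\big(-\delta_{b,\bar a},\ \ \psi(a)+\psi(b),\ \ (a-b)^2\big),
\]
and to a monomial in colors the sum of the vectors of its factors. We compare monomials by comparing these vectors lexicographically, and we break ties by any fixed monomial order. This order is compatible with multiplication. We use it both for the $X_{ab}$ and for the $p_{ab}$.

A quadratic monomial is a \emph{leading term} if it is the smallest monomial of some nonzero element of $T$. By linear algebra, $X_{ab}X_{cd}$ is a leading term if and only if $p_{ab}p_{cd}$ is not the largest monomial of any element of $T^\perp$.

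Set $c_a=1$ for $a\notin\{1,N\}$, and $c_1=c_N=2$. We call
\[
\{a,c_a\},\quad\{a,\bar c_a\}
\]
the \emph{exceptional pair at} $a$.

\begin{proposition}\label{P:leading}
The following quadratic monomials are leading terms:
\begin{enumerate}
\item every monomial which contains a Cartan color;
\item every monomial $X_{ab}X_{ac}$, with $b=c$ allowed, except the product of the exceptional pair at $a$;
\item every monomial $X_{ab}X_{cd}$ with four distinct indices, no two of them conjugate, whose colors are not nested.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $T^\perp$ is spanned by $\mathfrak h$-weight vectors. So it is enough to show that the largest monomial of a nonzero weight vector $q\in T^\perp$ is not on the list. By (\ref{E:quadrics}) there are four cases, according to the weight of the dual monomials.
\smallskip

\noindent{\bf Case 1.} The weight is $\varepsilon_a+\varepsilon_b+\varepsilon_c+\varepsilon_d$, where $a<b<c<d$ and no two indices are conjugate. Then $q$ is a multiple of $\Pi_{abcd}$. Its three monomials differ only in the third coordinate of their vectors. For the nested monomial $p_{ad}p_{bc}$ this coordinate exceeds the other two, by $2(b-a)(d-c)$ and by $2(c-a)(d-b)$. So the largest monomial is nested, and it is not on the list.
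\smallskip

\noindent{\bf Case 2.} The weight is $2\varepsilon_a$, $a\neq o$. Then $q$ is a multiple of
\[
S_{aa}=\sum_{c\neq a,\bar a}p_{ac}p_{a\bar c}.
\]
No Cartan color occurs, so the largest monomial is the one with the largest $\psi(c)$. This is the product of the exceptional pair at $a$.
\smallskip

\noindent{\bf Case 3.} The weight is $\varepsilon_a+\varepsilon_b$, where $b\neq a,\bar a$ and one index may be $o$. Then
\[
q=\lambda S_{ab}+\sum_c\lambda_c\Pi_{abc\bar c},
\]
where $c<\bar c$ and $c\notin\{a,\bar a,b,\bar b\}$. There is at least one such $c$. The monomials
\begin{equation}\label{E:case3}
p_{ac}p_{b\bar c},\qquad p_{a\bar c}p_{bc}
\end{equation}
have coefficients $\lambda-\lambda_c$ and $\lambda+\lambda_c$, so for some $c$ one of them occurs in $q$. Every other monomial of $q$ contains a Cartan color or is $p_{ao}p_{bo}$. In both cases it is smaller than all monomials (\ref{E:case3}). Hence the largest monomial has the form (\ref{E:case3}). It has no Cartan color, and it has four distinct indices, two of which are conjugate. So it is not on the list.
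\smallskip

\noindent{\bf Case 4.} The weight is zero. With $n=\lfloor N/2\rfloor\geq3$ we have
\[
q=\sum_{a\leq n}\lambda_aS_{a\bar a}+\lambda_oS_{oo}+\sum_{a<b\leq n}\lambda_{ab}\Pi_{a\bar ab\bar b}.
\]
The monomials without Cartan colors, and their coefficients, are
\[
\begin{array}{c|c|c}
p_{ab}p_{\bar a\bar b}&p_{a\bar b}p_{\bar ab}&p_{ao}p_{\bar ao}\\ \hline
\lambda_a+\lambda_b-\lambda_{ab}&\lambda_a+\lambda_b+\lambda_{ab}&\lambda_a+2\lambda_o
\end{array}
\]
Since $n\geq3$, these coefficients all vanish only for $q=0$. So the largest monomial appears in the table. Monomials in the first two columns are not on the list. Neither is $p_{1o}p_{No}$, which is the product of the exceptional pair at $o$.

Suppose that the largest monomial is $p_{ao}p_{\bar ao}$ with $2\leq a\leq n$. Choose $b\leq n$ different from $1$ and $a$. The monomials in the first two columns which contain $1$ or $a$ are larger, and so is $p_{1o}p_{No}$. Hence
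\[
\lambda_1+\lambda_a=\lambda_1+\lambda_b=\lambda_a+\lambda_b=\lambda_1+2\lambda_o=0 .
\]
This gives $\lambda_a=\lambda_o=0$. Then $p_{ao}p_{\bar ao}$ does not occur in $q$, a contradiction.
\end{proof}

\begin{example}
For $N=12$ the space $T$ contains
\[
X_{3,4}X_{3,9}-X_{3,1}X_{3,12}.
\]
Its leading term is $X_{3,4}X_{3,9}$. The other monomial is the product of the exceptional pair at $3$.
\end{example}

For distinct colors $\gamma,\gamma'$ we write $\gamma\sim\gamma'$, and call them \emph{linked}, if $X_\gamma X_{\gamma'}$ is a leading term.

\begin{lemma}\label{L:dominate}
Let $\gamma,\gamma'$ be the exceptional pair at $a$. Every color which does not contain $\bar a$ is equal or linked to $\gamma$ or to $\gamma'$.
\end{lemma}

\begin{proof}
Write $\gamma=\{a,c\}$ and $\gamma'=\{a,\bar c\}$ with $c=c_a$. Let $\beta\neq\gamma,\gamma'$ be a color with $\bar a\notin\beta$.

If $\beta$ is a Cartan color or contains $a$, then $\beta\sim\gamma$ by Proposition \ref{P:leading}(1), (2).

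Suppose that $c\in\beta$. Then $\beta\sim\gamma$ unless $\beta,\gamma$ is the exceptional pair at $c$. That would mean $\beta=\{c,\bar a\}$, which is excluded. In the same way $\bar c\in\beta$ implies $\beta\sim\gamma'$.

In the remaining case, both $\beta\cup\gamma$ and $\beta\cup\gamma'$ consist of four indices, no two of them conjugate. By Proposition \ref{P:leading}(3) it is enough to see that $\beta$ is not nested with both $\gamma$ and $\gamma'$. For $1<a<N$, it would have to lie between $1$ and $a$, and also between $a$ and $N$. For $a=1$ or $a=N$, one of $\gamma,\gamma'$ is $\{1,2\}$ or $\{N-1,N\}$, and these are nested with no color.
\end{proof}

\section{The bound for the PBW degree}

For nonnegative real multiplicities $m=(m_\gamma)$, indexed by the colors, set
\[
|m|=\sum_\gamma m_\gamma,\qquad
Q(m)=\sum_\gamma m_\gamma^2+\sum_{\gamma\sim\gamma'}m_\gamma m_{\gamma'} ,
\]
where the last sum is over unordered pairs. Set also
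\[
\alpha=\max(6,N/2).
\]

\begin{lemma}\label{L:weight}
If $A(1)$ has a nonzero element of degree $d$ and weight $w$, then $w\geq Q(m)$ for some $m$ with $|m|=d$.
\end{lemma}

\begin{proof}
Let $\phi$ be a nonzero functional on $A(1)$ supported in degree $d$ and weight $w$. For colors $\gamma_1,\dots,\gamma_d$ the expression
\[
f(z_1,\dots,z_d)=\phi\big(X_{\gamma_1}(z_1)\cdots X_{\gamma_d}(z_d)\big)
\]
is a homogeneous polynomial of degree $w-d$. Choose the largest monomial $X_{\gamma_1}\cdots X_{\gamma_d}=\prod_\gamma X_\gamma^{m_\gamma}$ for which $f\neq0$.

If $X_{\gamma_i}X_{\gamma_j}$ is a leading term, then in $A(1)$ the series $X_{\gamma_i}(z)X_{\gamma_j}(z)$ is a linear combination of the series of larger monomials. By our choice, $f$ vanishes for $z_i=z_j$.

This applies to linked colors. By Proposition \ref{P:leading}(2) it also applies when $\gamma_i=\gamma_j$. In that case $f$ is symmetric in $z_i,z_j$, so it is divisible by $(z_i-z_j)^2$. Hence
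\[
w-d\geq\sum_\gamma m_\gamma(m_\gamma-1)+\sum_{\gamma\sim\gamma'}m_\gamma m_{\gamma'}=Q(m)-d .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:quadratic}
We have $Q(m)\geq|m|^2/\alpha$ for all $m\geq0$.
\end{lemma}

\begin{proof}
Let $m\neq0$ minimize $Q(m)/|m|^2$. The partial derivatives of $Q$ are equal and positive on the support of $m$. We rescale $m$ so that
\begin{equation}\label{E:lagrange}
2m_\gamma+\sum_{\beta\sim\gamma}m_\beta=2\qquad\text{whenever }m_\gamma>0 .
\end{equation}
Multiplying by $m_\gamma$ and summing gives $Q(m)=|m|$. So the minimum is $1/|m|$, and we have to show that $|m|\leq\alpha$. For an index $a$ set $f_a=\sum_{\gamma\ni a}m_\gamma$.
\smallskip

\noindent{\bf Case 1.} The support of $m$ contains no exceptional pair. Then any two of its colors with a common index are linked, so
\[
|m|=Q(m)\geq\frac12\sum_{a=1}^Nf_a^2\geq\frac1{2N}\Big(\sum_{a=1}^Nf_a\Big)^2=\frac{2|m|^2}N .
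\]
Hence $|m|\leq N/2$.
\smallskip

\noindent{\bf Case 2.} The support contains the exceptional pair $\gamma,\gamma'$ at some $a$. We add the equations (\ref{E:lagrange}) for $\gamma$ and $\gamma'$. By Lemma \ref{L:dominate} we get
\[
|m|-f_{\bar a}\leq4 .
\]
If $f_{\bar a}>0$, let $\beta$ have the largest multiplicity among the colors containing $\bar a$. All the other colors containing $\bar a$, with at most one exception, are linked to $\beta$. The exception has multiplicity at most $m_\beta$. So (\ref{E:lagrange}) for $\beta$ gives $f_{\bar a}\leq2$. Hence $|m|\leq6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:degree}]
For $N\geq12$ we have $\alpha=N/2$. The bound follows from (\ref{E:surjections}) and Lemmas \ref{L:weight} and \ref{L:quadratic}.

For the equality we use the spinor construction \cite{KP}. It realizes $L(\Lambda_0)$ as the even part of an exterior algebra with $N$ generators in each of the weights $\frac12,\frac32,\dots$. Each operator $x(-i)$ increases the number of factors by at most two. For even $j$, the product of all generators of weight less than $j$ has $Nj$ factors and weight $w=Nj^2/2$. Its PBW degree is therefore at least $Nj/2=\sqrt{Nw/2}$.
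\end{proof}

\begin{proposition}\label{P:top}
We have $\delta_M\leq\alpha(M+1)/2$.
\end{proposition}

\begin{proof}
The substitution $x(-j)\mapsto x(j-M-1)$ in $S(\n_M)$ sends $x(z)$ to $z^{M-1}x(1/z)$. So it induces an automorphism of $A_M(1)$. In degree $d$ it exchanges the weights $w$ and $d(M+1)-w$.

By (\ref{E:surjections}), $A_M(1)$ is nonzero in degree $d=\delta_M$. Hence $A_M(1)$, and with it $A(1)$, has a nonzero element of degree $d$ and weight $w\leq d(M+1)/2$. Lemmas \ref{L:weight} and \ref{L:quadratic} give $d^2/\alpha\leq d(M+1)/2$.
\end{proof}

\section{Singularities and polytopes}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $h=N-2$ and $\alpha=N/2$. For $M\geq N-2$, Proposition \ref{P:top} gives
\[
2h\,\delta_M\leq\frac N2(N-2)(M+1)\leq\frac N2(N-1)M=M\dim\g .
\]
So (\ref{E:necessary}) fails, and Proposition \ref{P:necessary} gives (1). Part (2) follows from (1) and Proposition \ref{P:polytope}.
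\end{proof}

\begin{remark}
For $N=11$ we have $2h\,\delta_M\leq54(M+1)$ and $\dim\g=55$. So Theorem \ref{T:main} also holds for $N=11$ and $M\geq54$. Thus we cover the types $B_n^{(1)}$, $n\geq5$, and $D_n^{(1)}$, $n\geq6$. The cases $7\leq N\leq10$ remain open. For large $M$ they would follow from the weight bound $w\geq d^2/\max(4,N/2)$ in $A(1)$.
\end{remark}

\begin{remark}
Theorem \ref{T:main}(2) is a statement about coinvariants. Suppose that monomial bases of the full modules $L(k\Lambda_0)^a$ are given by the dilations of one polyhedron with integral vertices. The theorem shows that the basis monomials in $x(-1),\dots,x(-M)$ cannot be the essential monomials of $L^a_M(k)$ for all $k$, for any $M\geq N-2$. We make no claim about bases which do not pass to coinvariants in this way, or about polytopes with nonintegral vertices.
\end{remark}

\begin{thebibliography}{FKLMM}

\bibitem[CHV]{CHV} A. Conca, J. Herzog and G. Valla, \textit{Sagbi bases with applications to blow-up algebras}, J. Reine Angew. Math. \textbf{474} (1996), 113--138.

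\bibitem[C]{C} B. Conrad, \textit{Grothendieck duality and base change}, Lecture Notes in Math. \textbf{1750}, Springer, 2000.

\bibitem[FKLMM]{FKLMM} B. Feigin, R. Kedem, S. Loktev, T. Miwa and E. Mukhin, \textit{Combinatorics of the $\widehat{\mathfrak{sl}}_2$ spaces of coinvariants}, Transform. Groups \textbf{6} (2001), 25--52.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, \textit{Functional models for representations of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem[F1]{F1} E. Feigin, \textit{The PBW filtration}, Represent. Theory \textbf{13} (2009), 165--181.

\bibitem[F2]{F2} E. Feigin, \textit{$\mathbb G_a^M$ degeneration of flag varieties}, Selecta Math. \textbf{18} (2012), 513--537.

\bibitem[FF]{FF} E. Feigin and M. Finkelberg, \textit{Degenerate flag varieties of type A: Frobenius splitting and BW theorem}, Math. Z. \textbf{275} (2013), 55--77.

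\bibitem[FFiL]{FFiL} E. Feigin, M. Finkelberg and P. Littelmann, \textit{Symplectic degenerate flag varieties}, Canad. J. Math. \textbf{66} (2014), 1250--1286.

\bibitem[FFR]{FFR} E. Feigin, M. Finkelberg and M. Reineke, \textit{Degenerate affine Grassmannians and loop quivers}, Kyoto J. Math. \textbf{57} (2017), 445--474.

\bibitem[FFL1]{FFL1} E. Feigin, G. Fourier and P. Littelmann, \textit{PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups \textbf{16} (2011), 71--89.

\bibitem[FFL2]{FFL2} E. Feigin, G. Fourier and P. Littelmann, \textit{PBW filtration and bases for symplectic Lie algebras}, Int. Math. Res. Not. (2011), 5760--5784.

\bibitem[FFL3]{FFL3} E. Feigin, G. Fourier and P. Littelmann, \textit{Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations}, Transform. Groups \textbf{22} (2017), 321--352.

\bibitem[K]{K} V. G. Kac, \textit{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

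\bibitem[KP]{KP} V. G. Kac and D. H. Peterson, \textit{Spin and wedge representations of infinite-dimensional Lie algebras and groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{78} (1981), 3308--3312.

\bibitem[Ka]{Ka} S. Kanade, \textit{Classical freeness of $\widehat{\mathfrak{sl}}_n$ at level $1$ via combinatorics}, arXiv:2606.19234.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[LM]{LM} H. Li and A. Milas, \textit{Jet schemes, quantum dilogarithm and Feigin--Stoyanovsky's principal subspaces}, J. Algebra \textbf{640} (2024).

\bibitem[LS]{LS} A. R. Linshaw and B. Song, \textit{Cosets of free field algebras via arc spaces}, arXiv:2109.09050.

\bibitem[Ma]{Ma} I. Makhlin, \textit{FFLV-type monomial bases for type $B$}, Algebr. Comb. \textbf{2} (2019), 305--322.

\bibitem[MP1]{MP1} A. Meurman and M. Primc, \textit{Annihilating fields of standard modules of $\mathfrak{sl}(2,\C)^\sim$ and combinatorial identities}, Mem. Amer. Math. Soc. \textbf{137}, No. 652 (1999).

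\bibitem[MP2]{MP2} A. Meurman and M. Primc, \textit{A basis of the basic $\mathfrak{sl}(3,\C)^\sim$-module}, Commun. Contemp. Math. \textbf{3} (2001), 593--614.

\bibitem[Mi]{Mi} A. Milas, \textit{Nahm sums and principal subspaces}, arXiv:2612.22160.

\bibitem[MS]{MS} T. S. Motzkin and E. G. Straus, \textit{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem[P\v S]{PS} M. Primc and T. \v Siki\'c, \textit{Leading terms of relations for standard modules of affine Lie algebras $C_n^{(1)}$}, arXiv:1506.05026.

\bibitem[PT]{PT} M. Primc and G. Trup\v cevi\'c, \textit{Linear independence for $C_\ell^{(1)}$ by using $C_{2\ell}^{(1)}$}, J. Algebra \textbf{661} (2025).

\bibitem[SZ]{SZ} B. Song and X. Zeng, \textit{Zhu's algebra and the $C_2$-algebra of a classically free vertex operator algebra}, arXiv:2606.14407.

\bibitem[W]{W} W. Wang, \textit{Dimension of a minimal nilpotent orbit}, Proc. Amer. Math. Soc. \textbf{127} (1999), 935--936.

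\end{thebibliography}
\end{document}
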